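# A short proof of the Chalmoukis–Nikolaidis theorem on generalized integration operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalmoukis and Nikolaidis characterized the symbols $g$ for which the generalized integration operator $T_{g,a}$ is bounded from $H^p$ to $H^q$, $0<q<p<\infty$. We give a short proof of their full theorem, using only the classical maximal function and area function theorems. The lowest and the highest coefficient of a differential operator are each recovered from explicit test functions. The method also characterizes compactness when $a_0=0$, a case they left open.

## 1. Introduction

Let $\mathbb D$ be the unit disc, $\mathbb T$ the unit circle, and $\sigma$ normalized arc length. We write $\|\cdot\|_t$ for the quasi-norm of both $L^t(\sigma)$ and the Hardy space $H^t$. Throughout,
$$0<q<p<\infty,\qquad s=\frac{pq}{p-q},\qquad\text{so that}\qquad \frac sq=1+\frac sp .$$
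Let $Vf(z)=\int_0^zf(w)\,dw$. For $g$ holomorphic in $\mathbb D$, $n\ge1$ and $a=(a_0,\dots,a_{n-1})\in\mathbb C^n\setminus\{0\}$, put
$$T_{g,a}f=V^n\Big(\sum_{k=0}^{n-1}a_kf^{(k)}g^{(n-k)}\Big).$$

Set $\delta(z)=1-|z|$. For $\zeta\in\mathbb T$ and $\alpha>1$, let $\Gamma_\alpha(\zeta)=\{z\in\mathbb D:|\zeta-z|<\alpha\delta(z)\}$, and write $\Gamma=\Gamma_2$. For a function $\varphi$ on $\mathbb D$, with $dA$ denoting area measure, define
$$N\varphi(\zeta)=\sup_{\Gamma(\zeta)}|\varphi|,\qquad S\varphi(\zeta)=\Big(\int_{\Gamma(\zeta)}|\varphi|^2\,\frac{dA}{\delta^2}\Big)^{1/2}.$$
The Bloch tent space $BT^s$ of Perälä [12] consists of the holomorphic $g$ with $N(\delta g')\in L^s$.

**Theorem** (Chalmoukis–Nikolaidis [4, Theorem 1.1]).

*(i) If $a_0\ne0$, then $T_{g,a}:H^p\to H^q$ is bounded if and only if $g\in H^s$.*

*(ii) If $a_0=0$, then $T_{g,a}:H^p\to H^q$ is bounded if and only if $g\in BT^s$.*

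### Previous work

The case $n=1$ is due to Aleman and Cima [2]. Chalmoukis [3] introduced $T_{g,a}$ and proved sufficiency in (i). He proved necessity for $n=2$, $a=(1,0)$, and conjectured it in general. A central difficulty is that the terms of $T_{g,a}$ might cancel.

To my knowledge, [4] contains the only previous proof of the full theorem. Its necessity argument has five stages:

1. Build test functions on hyperbolic lattices, using a variant of Luecking's synthesis theorem [9].
2. Apply Kahane's inequality.
3. Use factorization [11] and duality [9] of tent sequence spaces.
4. Invert a $z$-dependent Vandermonde system to obtain $g\in BT^s$.
5. For (i), subtract the terms with $k\geq1$ and apply the embedding theorem of Lv and Pau [10].

Sufficiency in (i) is quoted from [3].

The contemporaneous preprint of Yang and Li [13] applies the tools of stages 1–3 to the individual terms $V^n(f^{(k)}g^{(n-k)})$. It does not treat cancellation between them. For $k\geq1$ it states the condition as $g\in H^s$, whereas (ii) gives the larger space $BT^s$.

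### What is new

The contribution here is the proof, which uses none of the tools listed in stages 1–5 and no result of [2], [3] or [4]. Consider any differential operator
$$Lf=u_0f+u_1f'+\dots+u_mf^{(m)}$$
with locally bounded Borel coefficients on $\mathbb D$. We prove two statements directly.

**Proposition 1** (lowest coefficient). *If $\|S(Lf)\|_q\le K\|f\|_p$ for all $f\in H^p$, then $\|Su_0\|_s\le CK$.*

**Proposition 2** (highest coefficient). *If $\|N(Lf)\|_q\le K\|f\|_p$ for all $f\in H^p$, then $\|N(\delta^{-m}u_m)\|_s\le CK$.*

Here $C$ depends only on $p,q,m$. The propositions are independent of each other, and give necessity in (i) and (ii) respectively.

For Proposition 1 we test on $m+1$ complex powers of one function with positive real part. These powers have comparable moduli, so Lagrange interpolation in the exponent rules out cancellation pointwise. Chalmoukis's conjecture thus follows without Bloch tent spaces or randomization.

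For Proposition 2 we choose a minimal finite set of points that realizes a discretized maximal function. On such a set, sums are comparable to maxima. This replaces the theory of tent sequence spaces.

Several ingredients have precedents. Chalmoukis [3] tests on real powers of Herglotz integrals, and for $p\le q$ he separates terms by varying the exponent of a Cauchy kernel. Truncated area functions are a standard device [6]. The case $m=0$ of Proposition 1 is contained in [10], and is reproved here. Sums of kernels with random signs go back to Luecking [9]. Our coefficients in these sums come from the equality case of Hölder's inequality, as in Chen's work on multipliers of $BT^p$ [5].

## 2. Background

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on fixed parameters, and $X\asymp Y$ if also $Y\lesssim X$. Let $P_z(\zeta)=(1-|z|^2)/|\zeta-z|^2$ and $P[\psi](z)=\int P_z\psi\,d\sigma$. We quote two classical results.

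**(M) Maximal theorems** ([8, Chapters I–II] and [7, Lemma 1, p. 166]). We have $\|Nh\|_t\lesssim\|h\|_t$ for $h\in H^t$, $0<t<\infty$, and $\|N(P[\psi])\|_t\lesssim\|\psi\|_t$ for $\psi\in L^t$, $1<t<\infty$. For any $\varphi$ and $0<t<\infty$, replacing $\Gamma$ by $\Gamma_\alpha$ changes $\|N\varphi\|_t$ by at most a constant factor.

**(A) Area theorem** ([7] and [1, Theorem 4.2]). For $h$ holomorphic, $k\ge1$ and $0<t<\infty$,
$$\|h\|_t\asymp\sum_{j<k}|h^{(j)}(0)|+\|S(\delta^kh^{(k)})\|_t ,$$
where both sides may be infinite.

The Stolz regions used in [4] lie, outside a compact subset of $\mathbb D$, between two regions of the form $\Gamma_\alpha$. By (M), they define the same space $BT^s$.

For $w\in\mathbb D$ let $I_w=\{\zeta\in\mathbb T:w\in\Gamma(\zeta)\}$. This is an open arc, possibly all of $\mathbb T$. Its length is at least $2\delta(w)$, because $I_0=\mathbb T$ and $|\zeta-w|\le\big|\zeta-w/|w|\big|+\delta(w)$ for $w\neq0$.

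The next lemma is routine (compare [12] and [4]).

**Lemma.** *Let $h$ be holomorphic, $k\ge1$ and $0<t<\infty$. Then $h\in BT^t$ if and only if $N(\delta^kh^{(k)})\in L^t$. Moreover,*
$$\|N(\delta^kh^{(k)})\|_t\lesssim\|h\|_t. \tag{1}$$

*Proof.* Let $z\in\Gamma(\zeta)$. The disc $|w-z|\le\delta(z)/2$ lies in $\Gamma_5(\zeta)$, and on it $\delta(w)\ge\delta(z)/2$. Cauchy's estimate and (M) give
$$\|N(\delta^{j+1}h^{(j+1)})\|_t\lesssim\|N(\delta^jh^{(j)})\|_t\qquad(j\ge0).$$
The region $\Gamma(\zeta)$ is convex and contains $0$. Integrating $h^{(j+1)}$ along $[0,z]$ and using $\int_0^{|z|}(1-x)^{-j-1}dx\le\delta(z)^{-j}$, we get
$$N(\delta^jh^{(j)})\le|h^{(j)}(0)|+N(\delta^{j+1}h^{(j+1)})\qquad(j\ge1).$$
Both assertions follow by iteration and (M). ∎

## 3. Proof of Proposition 1

Multiplying all coefficients of $L$ by the indicator of $\{|z|\le\rho\}$, $\rho<1$, preserves the hypothesis. By monotone convergence we may therefore assume that $U=Su_0$ is bounded. We may also assume $\|U\|_s>0$. Put
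$$F(z)=\int_{\mathbb T}\frac{\zeta+z}{\zeta-z}\,U(\zeta)^{s/2}\,d\sigma(\zeta).$$
Then $\operatorname{Re}F=P[U^{s/2}]>0$, and Parseval's identity gives $\|F\|_2^2\le2\|U\|_s^s$. Powers of $F$ are defined by the principal logarithm. We estimate $S(F^{2/p}u_0)$ from above and from below.

**Upper bound.** For fixed $z$, the chain rule shows that
$$\gamma\longmapsto F(z)^{-\gamma}\,L(F^\gamma)(z)$$
is a polynomial of degree at most $m$. Its value at $\gamma=0$ is $u_0(z)$. Lagrange interpolation at the complex nodes $\gamma_j=\frac2p+ij$, $0\le j\le m$, gives
$$u_0=\sum_{j=0}^mc_j\,F^{-\gamma_j}L(F^{\gamma_j}),$$
with constants $c_j$ depending only on $p$ and $m$. Since $|\arg F|<\pi/2$,
$$|F^{\gamma_j}|=|F|^{2/p}e^{-j\arg F}\asymp|F|^{2/p}.$$
Hence $|F^{2/p}u_0|\lesssim\sum_j|L(F^{\gamma_j})|$ on $\mathbb D$. By the hypothesis,
$$\|S(F^{2/p}u_0)\|_q\lesssim K\sum_j\|F^{\gamma_j}\|_p\lesssim K\|F\|_2^{2/p}\lesssim K\|U\|_s^{s/p}. \tag{2}$$

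**Lower bound.** Fix $\zeta\in\mathbb T$ and set
$$v(x)=\int_{\Gamma(\zeta)\cap\{|w|\le x\}}|u_0|^2\,\frac{dA}{\delta^2},\qquad 0\le x\le1 .$$
This function is nondecreasing and absolutely continuous, with $v(0)=0$ and $v(1)=U(\zeta)^2$.

Let $z\in\Gamma(\zeta)$ and $0<\theta<\delta(z)$. If $w\in\Gamma(\zeta)$ and $|w|\le|z|$, then the arc $I_w$ contains $\zeta$ and has length greater than $2\theta$. It therefore contains $\zeta e^{i\theta}$ or $\zeta e^{-i\theta}$. In other words, $w\in\Gamma(\zeta e^{i\theta})\cup\Gamma(\zeta e^{-i\theta})$, and so
$$v(|z|)\le U(\zeta e^{i\theta})^2+U(\zeta e^{-i\theta})^2 .$$
Also $|\zeta e^{\pm i\theta}-z|<3\delta(z)$, so $P_z(\zeta e^{\pm i\theta})\ge1/(9\delta(z))$. Thus
$$|F(z)|\ge P[U^{s/2}](z)\gtrsim\frac1{\delta(z)}\int_0^{\delta(z)}\Big(U(\zeta e^{i\theta})^{s/2}+U(\zeta e^{-i\theta})^{s/2}\Big)d\theta\gtrsim v(|z|)^{s/4}.$$
It follows that
$$S(F^{2/p}u_0)(\zeta)^2\gtrsim\int_{\Gamma(\zeta)}v(|z|)^{s/p}|u_0(z)|^2\frac{dA(z)}{\delta(z)^2}=\int_0^1v(x)^{s/p}v'(x)\,dx=\frac qs\,U(\zeta)^{2s/q}. \tag{3}$$

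By (2) and (3), $\|U\|_s^{s/q}\lesssim K\|U\|_s^{s/p}$. Since $0<\|U\|_s<\infty$ and $s/q-s/p=1$, we conclude that $\|U\|_s\lesssim K$. ∎

## 4. Proof of Proposition 2

Put $\varphi=\delta^{-m}|u_m|$, which we may assume is not identically zero. When $\varphi(w)>0$, let $\lambda_w$ be the largest number $2^j$, $j\in\mathbb Z$, not exceeding $\varphi(w)$. For a finite nonempty set $W\subset\{\varphi>0\}$, put
$$\Lambda=\max_{w\in W}\lambda_w\mathbf 1_{I_w}.$$
For each $j$, countably many of the open arcs $I_w$ with $\lambda_w=2^j$ have the same union as all of them. So along a suitable increasing sequence of sets $W$, the function $\Lambda$ increases to $\sup_w\lambda_w\mathbf 1_{I_w}\ge\frac12N\varphi$. By monotone convergence, it suffices to prove $\|\Lambda\|_s\lesssim K$ uniformly in $W$.

**Pruning.** Replace $W$ by a minimal subset that gives the same function $\Lambda$. Among three arcs with a common point, one lies in the union of the other two: keep an arc reaching farthest in each direction from that point. By minimality, each $\zeta$ therefore lies in at most two arcs $I_w$, $w\in W$, with any given value of $\lambda_w$. Summing a geometric series gives
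$$\sum_{w\in W}\lambda_w^t\mathbf 1_{I_w}\le\frac2{1-2^{-t}}\,\Lambda^t\qquad(t>0). \tag{4}$$

**Test functions.** Let $b$ be the least positive integer with $r:=bp>1$. For signs $\varepsilon\in\{-1,1\}^W$, define
$$f_\varepsilon=\sum_{w\in W}\varepsilon_w\lambda_w^{s/p}e_w,\qquad e_w(z)=\Big(\frac{z-w}{1-\bar wz}\Big)^m\Big(\frac{1-|w|^2}{1-\bar wz}\Big)^{2b}.$$
Since $e_w$ vanishes to order $m$ at $w$, only the highest term of $L$ contributes there:
$$|Le_w(w)|=\frac{m!\,|u_m(w)|}{(1-|w|^2)^m}\ge2^{-m}\lambda_w. \tag{5}$$

**Upper bound.** On $\mathbb T$ we have $|e_w|^{1/b}=(1-|w|^2)P_w$. Since $1/b\le1$,
$$|f_\varepsilon|^{1/b}\le G:=\sum_{w\in W}\lambda_w^{s/r}(1-|w|^2)P_w .$$
Let $\psi\ge0$ with $\|\psi\|_{r'}=1$, where $r'=r/(r-1)$. We have $1-|w|^2\lesssim\sigma(I_w)$, and $P[\psi](w)\le N(P[\psi])$ on $I_w$. So (4), Hölder's inequality and (M) give
$$\int G\psi\,d\sigma\lesssim\sum_{w\in W}\lambda_w^{s/r}\int_{I_w}N(P[\psi])\,d\sigma\lesssim\int\Lambda^{s/r}N(P[\psi])\,d\sigma\lesssim\|\Lambda\|_s^{s/r}.$$
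Taking the supremum over $\psi$, we obtain, for every $\varepsilon$,
$$\|f_\varepsilon\|_p^p\le\|G\|_r^r\lesssim\|\Lambda\|_s^s. \tag{6}$$

**Lower bound.** Fix $\zeta$ with $\Lambda(\zeta)>0$, and choose $w\in W\cap\Gamma(\zeta)$ with $\lambda_w=\Lambda(\zeta)$. Pair the sign choices that differ only in $\varepsilon_w$. Since $\max(|X+Y|,|X-Y|)\ge|Y|$, (5) shows that at least one member of each pair satisfies
$$N(Lf_\varepsilon)(\zeta)\ge|Lf_\varepsilon(w)|\ge2^{-m}\lambda_w^{1+s/p}=2^{-m}\Lambda(\zeta)^{s/q}.$$
Thus $\Lambda^s\lesssim\mathbb E\,[N(Lf_\varepsilon)^q]$ on $\mathbb T$, where $\mathbb E$ is the average over all signs. Integrating, and using the hypothesis and (6), we get
$$\|\Lambda\|_s^s\lesssim\mathbb E\,\|N(Lf_\varepsilon)\|_q^q\lesssim K^q\|\Lambda\|_s^{sq/p}.$$
Since $0<\|\Lambda\|_s<\infty$ and $s-sq/p=q$, we conclude that $\|\Lambda\|_s\lesssim K$. ∎

## 5. Proof of the Theorem

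Write $T=T_{g,a}$ and $m=\max\{k:a_k\ne0\}\le n-1$. Take
$$Lf=\delta^n(Tf)^{(n)},\qquad\text{that is,}\qquad u_k=a_k\delta^ng^{(n-k)} .$$
Since $Tf$ vanishes to order at least $n$ at $0$, (A) gives
$$\|Tf\|_q\asymp\|S(Lf)\|_q. \tag{7}$$

**Necessity.** Suppose $T$ is bounded. If $a_0\neq0$, then (7) and Proposition 1 give $S(\delta^ng^{(n)})\in L^s$. By (A), $g\in H^s$.

For any $a$, (1) gives $\|N(Lf)\|_q\lesssim\|T\|\,\|f\|_p$. Proposition 2 then gives $N(\delta^{n-m}g^{(n-m)})\in L^s$. By the Lemma, $g\in BT^s$.

**Sufficiency.** This is the usual Hölder estimate. On $\mathbb T$,
$$S(Lf)\le|a_0|\,Nf\cdot S(\delta^ng^{(n)})+\sum_{k=1}^{n-1}|a_k|\,S(\delta^kf^{(k)})\cdot N(\delta^{n-k}g^{(n-k)}), \tag{8}$$
where the first term is absent if $a_0=0$. By (M) and (A), each factor involving $f$ has $L^p$ quasi-norm $\lesssim\|f\|_p$.

If $g\in BT^s$, the factors $N(\delta^{n-k}g^{(n-k)})$ lie in $L^s$ by the Lemma. If $g\in H^s$, they lie in $L^s$ by (1), and so does $S(\delta^ng^{(n)})$ by (A). In both cases of the Theorem, Hölder's inequality with $1/q=1/p+1/s$ and (7) show that $T$ is bounded. ∎

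## 6. A by-product: compactness

This section is not needed for the Theorem. Let $\chi_\rho$ be the indicator of $\{\rho<|z|<1\}$. Proposition 2 allows non-smooth coefficients, so it applies to $\chi_\rho L$. This settles the case of compactness left open in [4].

**Corollary.** *If $a_0=0$, then $T_{g,a}:H^p\to H^q$ is compact if and only if $\|N(\chi_\rho\,\delta g')\|_s\to0$ as $\rho\to1$.*

*Proof.* Keep the notation of Section 5, and put $\omega_k(\rho)=\|N(\chi_\rho\delta^kg^{(k)})\|_s$. Repeat the proof of the Lemma, starting the radial integration at radius $\tau$. For $k\ge1$ and $\frac12<\tau<\rho<1$, this gives
$$\omega_{k+1}(\rho)\lesssim\omega_k(2\rho-1),\qquad \omega_k(\rho)\lesssim(1-\rho)^k\max_{|z|=\tau}|g^{(k)}(z)|+\omega_{k+1}(\tau).$$
Hence the condition $\omega_k(\rho)\to0$ does not depend on $k\ge1$.

Suppose $T$ is compact. The quantity $\|N(\chi_\rho\delta^nh^{(n)})\|_q$ is $\lesssim\|h\|_q$ by (1), and tends to $0$ when $h$ is a polynomial. Polynomials are dense in $H^q$, so it tends to $0$ uniformly on compact subsets of $H^q$. Therefore $\chi_\rho L$ satisfies the hypothesis of Proposition 2 with constants $K_\rho\to0$. It follows that $\omega_{n-m}(\rho)\to0$.

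Conversely, suppose $\omega_1(\rho)\to0$. Then $g\in BT^s$, so $T$ is bounded. Inserting $\chi_\rho$ in (8) gives
$$\|S(\chi_\rho Lf)\|_q\lesssim\|f\|_p\sum_{k=1}^{n-1}\omega_k(\rho).$$
Any sequence in the unit ball of $H^p$ has a locally uniformly convergent subsequence $(f_j)$. For fixed $\rho$, we have $S\big((1-\chi_\rho)L(f_j-f_l)\big)\to0$ uniformly on $\mathbb T$ as $j,l\to\infty$. By (7),
$$\limsup_{j,l\to\infty}\|Tf_j-Tf_l\|_q\lesssim\sum_{k=1}^{n-1}\omega_k(\rho).$$
Letting $\rho\to1$ shows that $(Tf_j)$ is Cauchy in $H^q$. Thus $T$ is compact. ∎
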